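# Partial geometrization of dark matter in arbitrary stable $f(R)$ gravity: A sum rule and constraints from Earth–Moon ranging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the fraction $1-\xi$ of dark matter that a smoothly evolving metric $f(R)$ background can mimic, without reconstructing $f$. Campanella Galanti and Piattella recently estimated $1-\xi\lesssim7\times10^{-11}$ for the de Sitter-regular theories that reproduce the $\Lambda$CDM expansion at all times. We derive a sum rule that holds on any finite stretch of any expansion history with decreasing $H$ and $R$. It gives an optimal lower bound on the running of $F\equiv f_R$: between redshifts $10^5$ and $280$, $F$ must fall by at least $0.538\,(1-\xi)$. We then bound the same running from above by comparing the masses of the Earth and the Moon measured with spacecraft and with lunar laser ranging. This step uses the stability conditions in place of a thin-shell profile, and assumes nothing about the high-curvature limit of $f$. Counting all minor bodies of the solar system as unscreened, we obtain $1-\xi<1.1\times10^{-16}$, whatever the expansion history outside that redshift interval. For the exact reconstructions, with minor bodies neglected as in the earlier estimate, the bound is $1.8\times10^{-17}$.

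## I. Introduction

The scalaron of metric $f(R)$ gravity gives enough freedom to reproduce almost any expansion history [1–3], so the curvature terms can be made to dilute like dust. Campanella Galanti and Piattella [4] asked how much of the dark matter can be replaced in this way. They imposed the $\Lambda$CDM expansion at all times and regularity at the de Sitter point, and studied the resulting one-parameter family of theories. For its most favorable member, called N2, they found $1-\xi\lesssim10^{-3}$ from linear growth and estimated $1-\xi\lesssim7\times10^{-11}$ from the Cassini bound. Stability of the family was checked numerically. Their analysis leaves open whether a different history, or a different $f$ at high curvature, could weaken these limits.

It is known that screening ties the background to $\Lambda$CDM. Reference [5] related the effective equation of state to the change of $F$ in a Hubble time, at the level of orders of magnitude, and Ref. [6] bounded that change for general chameleon theories. In the solar system, the field excursion is limited to $5\times10^{-11}$ by Cassini [7], and to about $10^{-15}$ by thin-shell analyses of the Earth and the Moon [8,9].

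Artificial satellites are more sensitive probes, because they can be unscreened when the Moon is not [10]. Morris [11] used a quoted LAGEOS limit of $10^{-5}$–$10^{-8}$ on Yukawa forces to estimate the thin shell of the Earth. In $f(R)$ this corresponds to excursions of $10^{-14}$–$10^{-17}$, so the scale of our local bound is anticipated there, for an assumed thin-shell profile. The comparison of LAGEOS with the Moon is a classic fifth-force test [12], recently applied to scalars of finite field range [13]. Gravity Probe B has also been used to constrain $f(R)$ and screened scalars [14,15].

Our results are the following.

(i) The running of $F$ obeys an exact sum rule, which gives an optimal lower bound on it for a general expansion history (Sec. III). The same equation proves that N2 has $f_{RR}>0$ and minimizes $f_{RR}$ at every curvature.

(ii) For any stable $f$, spacecraft and lunar ranging data limit the variation of $F$ over the curvatures that the universe had around recombination (Sec. IV). Bodies may be screened, partly screened or unscreened, and $F$ need not converge at high curvature.

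(iii) Together these give $1-\xi<1.1\times10^{-16}$ (Sec. V). This is almost six orders of magnitude below the limit of Ref. [4], and applies to a much larger class of theories.

As in Ref. [4], we take $\Omega_{\rm m}=0.315$, $\gamma\equiv\Omega_{\rm dm}/\Omega_{\rm m}=0.841$, $a_{\rm eq}=1/3400$ and $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$, with $\kappa=8\pi G$ and $c=1$.

## II. Setup

We consider the action $(2\kappa)^{-1}\int d^4x\sqrt{-g}\,f(R)+S_{\rm m}$. We call the theory stable if, at the positive curvatures that concern us,

$$F>0,\qquad f_{RR}>0,\qquad M^2\equiv\frac13\left(\frac{F}{f_{RR}}-R\right)>0. \tag{1}$$

We make no other assumption on the form of $f$. On a flat background with matter density $\rho$ and pressure $p$,

$$-2F\dot H=\kappa(\rho+p)+\ddot F-H\dot F. \tag{2}$$

With $N=\ln a$, define

$$h\equiv-\frac{2H_N}{H},\qquad g\equiv1-\frac{\kappa(\rho+p)}{hH^2}. \tag{3}$$

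If the Friedmann equation is written as $3H^2=\kappa(\rho+\rho_{\rm eff})$, then $g$ is the share of the total $\rho+p$ that is supplied by geometry. A cosmological constant does not contribute to $g$, and a constant $g$ only rescales $G$.

Geometrized dust, $\rho_{\rm eff}={\rm const}+(1-\xi)\rho_{\rm dm}$, gives $g=(1-\xi)\rho_{\rm dm}/(\rho+p)_{\rm tot}$. For the standard mixture of radiation and matter,

$$g=\gamma(1-\xi)\frac{s}{1+s},\qquad s\equiv\frac{3a}{4a_{\rm eq}}. \tag{4}$$

The invariant signature of geometrization is thus the rise of $g$ across matter–radiation equality.

We call the background smooth on an interval $a_1\le a\le a_2$ if $h>0$ and $R$ does not increase there. Subscripts 1 and 2 denote values at the two ends. Nothing is assumed outside the interval.

## III. The running of $F$

### A. A sum rule

In the variables (3), Eq. (2) reads

$$F_{NN}-\left(1+\frac h2\right)F_N-hF=-h(1-g). \tag{5}$$

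Let $m\equiv a/H$, so that $m_N/m=1+h/2$, and let

$$v\equiv-\frac{F_N}{m}=\frac{f_{RR}\,|R_N|}{m}\ge0 .$$

Then Eq. (5) becomes

$$F+\frac mh\,v_N=1-g. \tag{6}$$

Differentiating once more eliminates $F$:

$$\mathcal Lv=\frac{g_N}{m},\qquad \mathcal Lv\equiv v-\frac1m\left(\frac mh\,v_N\right)_N. \tag{7}$$

The operator $\mathcal L$ is symmetric with respect to the measure $m\,dN$. For any function $w$ that vanishes at both ends, two integrations by parts give the sum rule

$$\int w\,dg=\int mv\,\mathcal Lw\,dN+\left[\frac mh\,v\,w_N\right]_1^2 . \tag{8}$$

Suppose that $w\ge0$ and $\mathcal Lw\le1$. Then $w_N\ge0$ at $a_1$ and $w_N\le0$ at $a_2$, so the boundary term is not positive. Since $\int mv\,dN=F_1-F_2$, we obtain

$$F_1-F_2\ \ge\ \int w\,dg. \tag{9}$$

This holds for every stable theory on every smooth background. No boundary condition on $F$ has been used.

### B. Optimality and the exact reconstructions

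The operator $\mathcal L$ obeys a maximum principle: if $\mathcal Lu\ge0$, and $u\ge0$ at both ends, then $u\ge0$ throughout. Indeed, at a negative interior minimum one would have $\mathcal Lu=u-u_{NN}/h<0$.

It follows that Eq. (9) is optimal when $g_N\ge0$ and $R_N<0$. Let $w_*$ and $v_*$ vanish at both ends and solve $\mathcal Lw_*=1$ and $\mathcal Lv_*=g_N/m$. Both are nonnegative. Equation (6) then defines a solution $F$ with $F_N=-mv_*$, and Eq. (8) shows that this solution saturates Eq. (9) for $w=w_*$. Adding an arbitrarily small positive solution of $\mathcal Lu=0$ to $v_*$ makes $f_{RR}$ strictly positive. The other conditions in Eq. (1) hold when the amplitude of $g$ is small.

The same principle settles the ordering of the exact reconstructions of Ref. [4], for which Eq. (4) holds at all times. From Eq. (7), the homogeneous solutions behave as $a^{-4}$ or $a$ in the radiation era, and tend to a constant in the de Sitter era. On N2, $F-1\propto-a$ in the past [4]. Hence $v_{\rm N2}\propto a^{-2}$ is positive there, while $v_{\rm N2}\to0$ in the future. Since $g_N>0$, the maximum principle gives $v_{\rm N2}>0$ at all times.

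For any other reconstruction with $f_{RR}>0$ at all times, $u=v-v_{\rm N2}$ solves $\mathcal Lu=0$. Positivity of $v$ forces both the coefficient of $a^{-4}$ in $u$ and the future limit of $u$ to be nonnegative. Thus $u\ge0$, that is,

$$f_{RR}(R)\ \ge\ f^{\rm N2}_{RR}(R)>0 . \tag{10}$$

Regularity at the de Sitter point is not needed for this inequality.

### C. An explicit bound

Take

$$w=1-\left(\frac a{a_2}\right)^{4/5}-\left(\frac{a_1}a\right)^3. \tag{11}$$

We have $\mathcal L1=1$ and

$$\mathcal La^n=\frac{a^n}{h}\left[h-n^2-n\left(1+\frac h2-\frac{h_N}h\right)\right].$$

The bracket equals $0.6h-1.44+0.8h_N/h$ for $n=4/5$, and $2.5h-6-3h_N/h$ for $n=-3$. Both are nonnegative, and hence $\mathcal Lw\le1$, whenever

$$h\ge2.8,\qquad |h_N/h|\le0.3. \tag{12}$$

Radiation plus matter has $3\le h\le4$ and $|h_N/h|<0.08$, well inside this range.

The function $w$ is concave in $N$, so it is positive on a single subinterval. Applying Eq. (9) there, and using the monotonicity of $F$, gives

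$$F_1-F_2\ \ge\ \int w_+\,dg,\qquad w_+\equiv\max(w,0), \tag{13}$$

on every smooth background that satisfies Eq. (12).

We now choose $a_1=10^{-5}$ and $a_2=12a_{\rm eq}$, which corresponds to $z\simeq280$. Then $s_1=0.0255$ and $s_2=9$. For $0<s<9$,

$$w_+\ge1-(s/9)^{4/5}-\min[1,(s_1/s)^3].$$

On this range the measure $ds/(1+s)^2$ has total weight $0.9$, and the mean of $s$ is $\bar s=(\ln10-0.9)/0.9=1.5584$. The last term above integrates to at most $3s_1/2$. Jensen's inequality for the concave function $s^{4/5}$ then gives, with Eq. (4),

$$F_1-F_2\ \ge\ \gamma(1-\xi)\left\{0.9\left[1-(\bar s/9)^{4/5}\right]-\tfrac32s_1\right\}\ \ge\ 0.538\,(1-\xi). \tag{14}$$

Local experiments constrain the ratio $\Delta\equiv F_1/F_2-1$, so we must check that $F_2$ cannot be large. Suppose that $F_2>1$ and $g\ge0$. Equation (6) gives $v_N\le-(F_2-1)h/m$, where $h/m\ge-2H_N/a_2$. Integrating back from $a_2$ yields $v\ge2(F_2-1)(H-H_2)/a_2$. Since $h\ge2$ implies $H_2/H\le a/a_2$,

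$$F_1-F_2=\int\frac{v\,da}{H}\ \ge\ (F_2-1)\left(1-\frac{a_1}{a_2}\right)^2.$$

For $\Delta\ll1$ this gives $F_2\le1+2\Delta$. We may therefore replace $F_1-F_2$ by $\Delta$ in Eqs. (13) and (14).

## IV. Local gravity

### A. Weak-field limit

We now rescale $f$ and $G$ by a common constant, so that $F=1$ in the ambient field at the position of the Earth–Moon system. With $\psi\equiv F-1$, the trace of the field equations is

$$\nabla^2\psi=\frac\kappa3\left[\sigma(\psi)-\rho\right]. \tag{15}$$

Here $\kappa\sigma$ is $2f-RF$ minus its ambient value, and $\rho$ is the density of the bodies. Stability enters through

$$\frac\kappa3\frac{d\sigma}{d\psi}=M^2>0,\qquad\sigma(0)=0. \tag{16}$$

The metric potentials are $\Psi=\Psi_{\rm N}-\psi/2$ and $\Phi=\Psi_{\rm N}+\psi/2$, where $\Psi_{\rm N}$ is the Newtonian potential. A test particle thus has the extra acceleration $\nabla\psi/2$.

Equation (16) forbids a negative minimum of $\psi$, so $\psi\ge0$ and $\sigma\ge0$. For a spherical body with gravitational parameter $\mu$ (its mass times $G$), define the charge $q(r)\equiv-r^2\psi_r$ and the ratio $Q\equiv3q/(2\mu)$. In terms of $V\equiv r^3/3$,

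$$q_V=\frac\kappa3(\rho-\sigma),\qquad q_{VV}=\frac{M^2}{r^4}\,q+\frac\kappa3\rho_V. \tag{17}$$

If $\rho$ does not increase outward, $q$ cannot have a negative minimum, so $q\ge0$. Outside the body, therefore, $Q$ decreases with $r$ and lies in $[0,1]$. Moreover $\sigma$ decreases outward, so $\sigma(r)$ is at most the mean matter density inside $r$. A circular orbit of radius $r$ measures $\mu[1+Q(r)/3]$.

We use three standard approximations.

(a) The fields are weak and quasi-static.

(b) The bodies are spherical, and the ambient field is uniform across the Earth–Moon system. Near each body its own monopole dominates, and its companion adds a dipole perturbation [16]. At three lunar radii the expansion parameter is $2\times10^{-4}$ times the ratio of the two charges. That ratio is about 4 for thin shells and 81 without screening.

(c) Spacecraft are test particles. To check this, let an orbit have radial excursion $\delta r$. Across it $\psi$ changes by $q\,\delta r/r^2$, while $\kappa\sigma/3$ changes by at most $2\mu/r^3$. The mean $M^2$ is therefore at most $3/(Qr\,\delta r)$. For LAGEOS $\delta r\simeq100$ km, and $Q\gtrsim10^{-8}$ gives $M^{-1}\gtrsim60$ m, far larger than the satellite.

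### B. The charges of the Earth and the Moon

Let $q_E$ and $Q_E$ refer to the Earth at the LAGEOS radius $r_E=12\,270$ km. Let $q_M$ and $Q_M$ refer to the Moon at the radius $r_M\simeq1790$ km of the GRAIL orbiters. We write $d=3.84\times10^5$ km for the Earth–Moon distance and $\nu\equiv\mu_M/(\mu_E+\mu_M)=0.01215$.

Let the scalar force between the two bodies be $\chi/3$ times the Newtonian one. For thin shells in a massless exterior, $\chi=Q_EQ_M$ [10,16]. For a general $f$, the exterior can be nonlinear. Appendix A shows that Eq. (16) still implies

$$\chi\ \le\ 1.06\,Q_EQ_M+0.04\,\nu\,Q_M. \tag{18}$$

Spacecraft measure $\mu_A^{\rm sat}=\mu_A(1+Q_A/3)$ for $A=E,M$. Lunar laser ranging measures $\mu^{\rm LLR}=(\mu_E+\mu_M)(1+\chi/3)$. The difference $\delta\mu\equiv\mu_E^{\rm sat}+\mu_M^{\rm sat}-\mu^{\rm LLR}$ therefore obeys

$$\frac{3\,\delta\mu}{\mu_E+\mu_M}\ \ge\ (1-\nu)Q_E+(0.96\,\nu-1.06\,Q_E)\,Q_M. \tag{19}$$

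The signal could vanish if both bodies were unscreened. Gravity Probe B closes this branch. Geodetic precession is proportional to $\partial_r(\Psi+2\Phi)$, so at fixed orbital acceleration its ratio to the general-relativity value is $(9-Q)/(9+3Q)$. The measured rate is $6601.8\pm18.3$ mas/yr, against a predicted $6606.1$ mas/yr [17]. This excludes $Q\ge0.1$ at 15 standard deviations. The orbit lies inside $r_E$, so $Q_E<0.1$.

The right-hand side of Eq. (19) is linear in $Q_M\in[0,1]$. At $Q_M=1$ it exceeds $4\times10^{-3}$ for all $Q_E<0.1$, whereas the data of Sec. V limit the left-hand side to $2.4\times10^{-8}$. Its minimum must then be at $Q_M=0$, which gives $(1-\nu)Q_E\le2.4\times10^{-8}$. Inserting this back into Eq. (19), we find

$$q_E+0.95\,q_M\ \le\ q_*\equiv2\,\delta\mu_{\max}, \tag{20}$$

where $\delta\mu_{\max}$ is the observational upper limit on $\delta\mu$.

### C. From the charge to the field range

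Equation (20) constrains the function $\sigma(\psi)$ itself. Fix a value $\psi_*>0$, and set

$$\tilde q\equiv q_*+\frac\kappa9\,\sigma(\psi_*)\,r_E^3 .$$

Let $\mu_>(r)$ be $G$ times the mass of the Earth outside radius $r$. Choose $r_0$ with $\frac23\mu_>(r_0)>\tilde q$. We claim that

$$\psi_*\le\tilde q/r_0. \tag{21}$$

Suppose the contrary. At $r_E$ we have $q\le q_*$ and, by Eqs. (20) and (A1), $\psi\le q_*/r_E<\psi_*$. Integrate Eq. (17) inward. As long as $\psi<\psi_*$, monotonicity of $\sigma$ gives

$$q(r)\le\tilde q-\tfrac23\mu_>(r).$$

For $r\ge r_0$ this implies $\psi\le\tilde q/r<\psi_*$. For $r\le r_0$ it implies $q<0$, so $\psi$ decreases inward. Thus $\psi$ never reaches $\psi_*$, and $q(0)<0$. This contradicts regularity at the center and proves Eq. (21).

The mean density inside $r_E$ is $772\ {\rm kg\,m^{-3}}$. For $\sigma\le25\ {\rm kg\,m^{-3}}$ we therefore have $3\tilde q/(2\mu_E)<0.033$. About $5\%$ of the mass of the Earth lies above $r_0=6180$ km [18], so this radius is admissible. Equation (21) becomes

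$$\psi\ \le\ D+\frac\kappa3\,\ell^2\sigma(\psi)\qquad\text{for }\ 0\le\sigma\le25\ {\rm kg\,m^{-3}}, \tag{22}$$

with

$$D\equiv\frac{q_*}{r_0},\qquad \ell^2\equiv\frac{r_E^3}{3r_0}\simeq(10^7\ {\rm m})^2 .$$

This inequality replaces the thin-shell relation for an arbitrary stable theory.

### D. The rest of the solar system

It remains to relate the ambient field at the Earth to its Galactic value $\psi_\infty\le0$. Equation (22) is a property of $f$, so it also applies around the Sun.

Beyond four solar radii the mean enclosed density, and hence $\sigma$, is below $25\ {\rm kg\,m^{-3}}$. There Eq. (22) gives $\psi-D<2\times10^{-11}$. Wherever $\psi>D$, it also gives

$$\nabla^2(\psi-D)\ge(\psi-D)/\ell^2 .$$

Any excess over $D$ thus decays at least as fast as $e^{-r/\ell}$. The same argument applies to the planets and their satellites.

We may therefore take $\psi\le D$, with an error below $10^{-21}$, on spheres of radius $b_i$ around the other major bodies. It suffices to use $b_i=4\times10^9$ m for the Sun and for each giant planet with its regular satellites, and $b_i=3\times10^8$ m for Mercury, Venus and Mars. If $d_i$ are the distances of these bodies from the Earth, then $S\equiv\sum_i b_i/d_i<0.06$ at all times.

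Outside these spheres, $\nabla^2(\psi-\psi_\infty)\ge-\kappa\rho_{\rm mb}/3$, where $\rho_{\rm mb}$ is the density of minor bodies. We compare $\psi-\psi_\infty$ with the sum of the corresponding Coulomb potentials. At the position of the Earth, where the ambient field is $\psi=0$, this gives

$$-\psi_\infty\le(D-\psi_\infty)S+\tfrac23U_{\rm mb}. \tag{23}$$

Here $U_{\rm mb}>0$ is the Newtonian potential of the minor bodies at the Earth. Equation (23) gives them no credit for screening.

Finally, $\kappa\,d\sigma/dR=F-Rf_{RR}<F$, so that $\kappa\sigma\le(1+\psi)R$. For $R\le10^{-33}\ {\rm m^{-2}}$ the last term in Eq. (22) is then below $4\times10^{-20}$, and we drop it. Combining Eqs. (22) and (23), we obtain

$$\frac{F(R)}{F(R_\infty)}-1\ \le\ 1.07\left(D+\tfrac23U_{\rm mb}\right),\qquad R_\infty\le R\le10^{-33}\ {\rm m^{-2}}, \tag{24}$$

where $R_\infty$ is the curvature of the Galactic environment.

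## V. Comparison with ranging data

In units compatible with barycentric dynamical time, we use

$$\begin{aligned}
\mu_E^{\rm sat}&=398\,600.4356\pm0.0008\ {\rm km^3\,s^{-2}},\\
\mu_M^{\rm sat}&=4\,902.8003\pm0.0005\ {\rm km^3\,s^{-2}},\\
\mu^{\rm LLR}&=403\,503.2355\pm0.0010\ {\rm km^3\,s^{-2}}.
\end{aligned}$$

The first is the satellite laser ranging value $398\,600.4415\ {\rm km^3\,s^{-2}}$ [19], multiplied by $1-1.48\times10^{-8}$ to convert it from terrestrial time. The second is the GRAIL value [20], with its error rounded up. The third is the value of the DE430 ephemeris [21], and its uncertainty is our own allowance.

These give $\delta\mu=(0.4\pm1.4)\times10^{-3}\ {\rm km^3\,s^{-2}}$. At two standard deviations, $\delta\mu_{\max}=3.2\times10^{-3}\ {\rm km^3\,s^{-2}}$, and

$$D=1.16\times10^{-17}. \tag{25}$$

For the minor bodies we include three populations:

- the main belt, with $4\times10^{-4}$ Earth masses at $2.5$ au [22];
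- the Kuiper belt, with the high estimate of $0.061$ Earth masses [23], placed at $40$ au;
- a nominal Oort cloud, with 5 Earth masses at $10^4$ au.

Their potentials are $0.5$, $4.5$ and $1.5$ in units of $10^{-17}$, so $U_{\rm mb}=6.5\times10^{-17}$. The right-hand side of Eq. (24) is then $5.9\times10^{-17}$.

The interval chosen in Sec. III C lies within the range of Eq. (24). At its early end, $R_1=5\times10^{-38}\ {\rm m^{-2}}$. At its late end, $R_2$ corresponds to a density of $7\times10^6\rho_{\rm crit}$. Reference [4] takes the Galactic environment to be in equilibrium at $10^6\rho_{\rm crit}$, whereas we only need $R_\infty\le R_2$. Equations (13) and (24) give

$$\int w_+\,dg\ \le\ 5.9\times10^{-17} \tag{26}$$

for every smooth history in this curvature range that has $g\ge0$ and obeys Eq. (12). For geometrized dust, Eq. (14) gives our main result,

$$\boxed{\,1-\xi<1.1\times10^{-16}\,.} \tag{27}$$

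If other matter components are present, or if $\xi$ depends on time, Eq. (26) applies with the corresponding $g$.

The minor bodies dominate Eq. (27). Without them the limit is $2.3\times10^{-17}$. Each additional $10^{-3}\ {\rm km^3\,s^{-2}}$ allowed in $\delta\mu$ raises either limit by $7\times10^{-18}$, so Eq. (27) depends only weakly on the adopted ranging errors.

For the exact reconstructions we can go slightly further. On N2, $F$ changes by $0.71\,(1-\xi)$ between the Galactic environment and high curvature [4], and the change is essentially complete at $R=10^{-33}\ {\rm m^{-2}}$. By Eq. (10), it is at least as large for every other stable reconstruction. Table I collects the resulting limits.

**Table I.** Upper limits on the geometrized fraction.

| Theories | Test | Minor bodies | Limit on $1-\xi$ |
|---|---|---|---|
| Exact $\Lambda$CDM, de Sitter-regular [4] | $\sigma_8$ within 3% | — | $5\times10^{-5}$ |
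| Exact $\Lambda$CDM, de Sitter-regular [4] | Cassini | neglected | $7\times10^{-11}$ |
| Exact $\Lambda$CDM, any stable reconstruction | Earth–Moon | neglected | $1.8\times10^{-17}$ |
| Any stable $f$, Eq. (4) for $280<z<10^5$ | Earth–Moon | neglected | $2.3\times10^{-17}$ |
| Any stable $f$, Eq. (4) for $280<z<10^5$ | Earth–Moon | unscreened | $1.1\times10^{-16}$ |

## VI. Discussion and conclusions

We have bounded the geometrized fraction of dark matter without solving for $f(R)$. The condition $f_{RR}>0$ turns the background equation into an optimal lower bound on the running of $F$. The condition $M^2>0$ turns the Earth–Moon data into an upper bound on the same quantity, over the same curvatures. The conclusion of Ref. [4] therefore holds down to $10^{-16}$. It cannot be avoided by changing the late expansion history, the behavior at the de Sitter point or the high-curvature limit.

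The results have different status. Equations (8)–(10) and (13) are exact. The local bound relies on approximations (a)–(c), on $R_\infty\le R_2$, and on the adopted ranging errors and minor-body masses. We have compared published gravitational parameters and have not refitted the ranging data.

Two possibilities lie outside the argument. One is a scalaron that oscillates about its minimum [24], for which $R$ is not monotonic and which clusters as ordinary cold dark matter. The other is a geometric component that appears only after $z\simeq280$. Such a component is not part of the dark matter present at recombination.

Laboratory tests may be stronger for particular theories. If N2 is extrapolated to a density of $10\ {\rm g\,cm^{-3}}$, its Compton wavelength there is $2\times10^7\sqrt{1-\xi}$ m. Torsion-balance analyses of the kind performed in Ref. [5] should then reach well below Eq. (27), although we have not derived such a limit. It would not extend to the general class, because $f$ can be made nearly linear above $R_1$ without affecting the interval used here.

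## Appendix A: The Earth–Moon force

We derive Eq. (18) in three steps.

*The field near the Earth.* Since $\sigma\ge0$, the field outside the spheres of radii $r_E$ and $r_M$ is at most the Coulomb potential of the enclosed charges. On the sphere around the Earth,

$$\psi\le\frac{q'}{r_E},\qquad q'\equiv q_E+\frac{r_E}{d-r_E}\,q_M=q_E+0.033\,q_M. \tag{A1}$$

*The dipole near the Moon.* We use a reflection argument, as in the method of moving planes [25]. Let $\bar{\mathbf x}$ be the mirror image of $\mathbf x$ in the plane through the center of the Moon that is normal to the Earth–Moon axis. On the side of the Earth, $u(\mathbf x)\equiv\psi(\mathbf x)-\psi(\bar{\mathbf x})$ obeys

$$\nabla^2u=c(\mathbf x)\,u-\frac\kappa3\rho_E .$$

The coefficient $c$ is a difference quotient of $\kappa\sigma/3$, and is nonnegative by Eq. (16). Since $u$ vanishes on the plane and at infinity, $u\ge0$. Hence $u$ is subharmonic outside the Earth.

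On the sphere of radius $r_E$ we have $u\le\psi\le q'/r_E$. Comparison with a point charge at the center $\mathbf x_E$ of the Earth and its opposite image gives

$$u\le1.017\,q'\left(\frac1{|\mathbf x-\mathbf x_E|}-\frac1{|\mathbf x-\bar{\mathbf x}_E|}\right),$$

where $1.017$ bounds $[1-r_E/(2d-r_E)]^{-1}$.

Now let $r$ be the distance from the center of the Moon, and let $\psi_1(r)\cos\theta$ be the dipole of $\psi$, with $\theta$ measured from the direction of the Earth. Projecting the last inequality on $\cos\theta$ yields

$$0\le\psi_1(r)\le1.017\,q'r/d^2. \tag{A2}$$

*The response of the Moon.* Set $y\equiv r^2\psi_1$. The dipole part of Eq. (15) is $y_{VV}=M^2y/r^4$, with $M^2$ evaluated on the monopole. The angular average of the axial derivative of $\psi_1\cos\theta$ is $y_V/3$. The scalar force on the Moon is therefore

$$\mathcal F=\frac{2\pi}3\int\rho\,dy .$$

By Eq. (17), the Wronskian $W\equiv q\,y_V-q_V\,y$ satisfies $W_V=-\kappa\rho_Vy/3$, and it vanishes at the center. Outside the Moon it is thus constant:

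$$W=\frac\kappa3\int\rho\,dy=4G\mathcal F. \tag{A3}$$

If $W\le0$ there is nothing to prove. Otherwise, let $V_M=r_M^3/3$ and define

$$\eta(V)\equiv q_M\,y(V)-y(V_M)\,q(V).$$

This function vanishes at $V_M$, has slope $W$ there, and obeys $\eta_{VV}=M^2\eta/r^4$. It is therefore convex for $V>V_M$, and $\eta\ge W(V-V_M)$.

At $r=3r_M$ we have $q\ge0$, by approximation (b), so that $q_My\ge\eta\ge26V_MW$. With Eq. (A2),

$$4G\mathcal F\ \le\ 3\times\frac{27}{26}\times1.017\,\frac{q_Mq'}{d^2}.$$

Substituting $\mathcal F=\chi\mu_E\mu_M/(3Gd^2)$ and $q_A=\frac23Q_A\mu_A$ gives

$$\chi\le1.06\,Q_M\left(Q_E+0.033\,\frac{\mu_M}{\mu_E}\,Q_M\right).$$

Since $Q_M\le1$, this implies Eq. (18).
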